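# Pairing gap of trapped one-dimensional fermions from few to many atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the pairing gap of $N$ weakly attractive fermions in a one-dimensional harmonic trap, in the regime between few-body perturbation theory and the BCS bulk. The crossover is governed by $\lambda\simeq 2\gamma\ln N/\pi^2$, where $\gamma$ is the coupling at the trap center. For $\lambda<1$ the edges of the cloud pair first and confine the spin to the interior. The even-odd gap then tends to $(\hbar\omega/4)[\pi/(2\arccos\lambda)-1]$. We obtain this law and its complete first correction in $\gamma$, with no adjustable constant, by using an exact identity to fix the boundary condition of the low-energy theory. The gap inferred from the spin excitation is asymptotically twice as large, and the two gaps merge only for $\lambda>1$.

## I. Introduction

Pairing changes character when the level spacing of a Fermi system exceeds its bulk gap [1]. The even-odd staggering of the energy survives. Matveev and Larkin showed that in a metallic grain it is only a logarithmically small fraction of the spacing [2].

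Cold atoms give access to this regime one particle at a time, and the staggering has been measured for up to six atoms in a one-dimensional trap [3]. D'Amico and Rontani analyzed this system by exact diagonalization [4]. They extracted one gap from ground-state energies and another from the spin excitation, and found the two in good agreement. Both are linear in weak coupling and far exceed the exponentially small bulk gap.

Later work approached the crossover from either side. Hofmann, Lobos, and Galitski computed the weak-coupling gap and estimated that their expansion fails when $\gamma\ln N\sim1$ [5]. Grining *et al.* reached about 80 atoms numerically [6]. Both groups took the large-$N$ limit to be the bulk gap at the central density. The crossover has been solved numerically for a reduced pairing model in a box [7], and an effective theory covers strong attraction [8]. To our knowledge, no formula describes the crossover in the harmonic trap.

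In this paper we derive such a formula for both gaps, Eqs. (18)–(20). It shows that the trap lies outside the Matveev–Larkin scenario, since the staggering is a finite fraction of the level spacing. It also shows that the agreement found in Ref. [4] is special to small $N$.

Equations (4) and (23) are exact. The crossover formulas are an asymptotic expansion within the effective field theory specified in Sec. III, and we do not claim them as a mathematical theorem. We test them against three independent results.

Section II defines the gaps and states the exact identity. Section III sets up the low-energy theory, and Sec. IV fixes its boundary condition. We compute the gaps in Sec. V and connect them to the few-atom and bulk limits in Secs. VI and VII. Two appendices derive the exact results.

## II. Exact spin response

We set $\hbar=m=\omega=1$ and consider spin-1/2 fermions with

$$H=\sum_j\frac{p_j^2+x_j^2}{2}-\kappa\sum_{i<j}\delta(x_i-x_j),\qquad \kappa>0. \tag{1}$$

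Let $E(N,S)$ be the lowest energy at total spin $S$. The two gaps of Ref. [4], for odd and even $N$ respectively, are

$$\begin{aligned}\Delta_P&=E(N,\tfrac12)-\tfrac12[E(N-1,0)+E(N+1,0)],\\ \Delta_S&=\tfrac12[E(N,1)-E(N,0)-1].\end{aligned} \tag{2}$$

With $C$ denoting Euler's constant, we define

$$\gamma=\frac{\pi\kappa}{2\sqrt N},\quad a=\frac{\pi^2}{2\gamma}-\frac2\pi,\quad \Lambda=\ln(32N)+C-1,\quad \lambda=\frac{\Lambda}{a}. \tag{3}$$

The constants in $a$ and $\Lambda$ are conventions that shorten the final formulas. We take $N\to\infty$ at fixed $\lambda$ and expand in $1/a$.

For even $N$ the ground state is a nondegenerate singlet [9]. Let $h(x)=\sum_{x_j<x}S_j^z$ be the spin to the left of $x$, and let $\rho(x)$ be the total density. A magnetic-field gradient adds to $H$ the term $f\sum_jx_jS^z_j=-f\int h\,dx$. Appendix A shows that the linear response $\phi(x)=\partial\langle h(x)\rangle/\partial f$ obeys

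$$\phi(x)=\frac{\rho(x)}4-2\kappa\,\langle h(x)^2\rangle \tag{4}$$

for every even $N$ and every $\kappa$.

The left side of Eq. (4) is sensitive to the strongly correlated edges. The right side, at an interior point, can be computed at weak coupling. This will let us bypass the edge problem.

## III. Paired edges

### Charge sector

The local Fermi wave vector $k=\pi\rho/2$ satisfies the Hartree equation $k^2/2-\kappa k/\pi+x^2/2=\mu$. To first order in $\gamma$,

$$k=v+\frac\kappa\pi,\quad v=\sqrt{R^2-x^2},\quad \mu=\frac{R^2}2,\quad N=R^2+\frac{4\kappa R}{\pi^2}. \tag{5}$$

Hence $a=\pi R/\kappa$ to this order.

Our first assumption is the standard one that spin and charge separate, with locally varying parameters [10–12]. Then $E(N,S)=E_c(N)+\varepsilon_S$, where $\varepsilon_0=0$ and $E_c$ is smooth. Equation (5) gives

$$E_c''=\frac{d\mu}{dN}=\frac12-\frac1{\pi a}. \tag{6}$$

### Spin sector

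The interaction density is $-\kappa\rho^2/4+\kappa(S^z)^2$. In terms of right- and left-moving spin currents, it raises the spin velocity to $k+\kappa/2\pi=v+3\kappa/2\pi$. It also adds the backscattering term $2\kappa\,\mathbf J_R\cdot\mathbf J_L$ [10].

We use the time-of-flight coordinate $\theta$, defined by $x=R\sin\theta$, so that $d\theta=dx/v$. The spin Hamiltonian becomes

$$H_s=\int d\theta\left[\frac{2\pi}3\Big(1+\frac32y_0\Big)(\mathbf J_R^2+\mathbf J_L^2)+2\pi y\,\mathbf J_R\cdot\mathbf J_L\right], \tag{7}$$

with $y_0=\kappa/\pi v=1/(a\cos\theta)$.

The coupling $y$ starts from $y_0$ at the local Fermi energy and grows according to $dy/dl=y^2$ [10]. The trap frequency is reached at $l=\ln N+O(1)$. To leading order, therefore,

$$y(\theta)=\frac1{a(\cos\theta-\lambda)}. \tag{8}$$

Suppose $0<\lambda<1$, and write

$$\theta_c=\arccos\lambda,\qquad s=\sin\theta_c .$$

For $|\theta|<\theta_c$ the coupling remains of order $1/a$. For $|\theta|>\theta_c$ it becomes strong above the trap frequency, so these regions are paired and have a spin gap. The layer between the two has a width of order $1/a$.

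### Boundary condition

Our second assumption is that each paired edge reflects low-energy spin waves as an SU(2)-invariant boundary. Backscattering is proportional to $-\cos4\pi h$ and pins $h$ at multiples of $1/2$. These are the values $h$ takes outside the cloud, so the edge binds no spin of its own.

The leading boundary operator allowed by symmetry is the energy density, which displaces the wall. To first order in $1/a$, the whole edge thus enters through one unknown length.

We place the walls at $|\theta|=\theta_c-\delta$. We regularize Eq. (8) by setting $y=0$ within a distance $d_0$ of $\pm\theta_c$, where $1/a\ll d_0\ll1$. The cutoff $d_0$ must cancel against $\delta$ in every observable.

At zeroth order the currents have the expansion [13]

$$\mathbf J_{R,L}=\frac1{4\theta_c}\sum_m\mathbf J_me^{\pm im\sigma},\qquad \sigma=\frac{\pi(\theta+\theta_c)}{2\theta_c}, \tag{9}$$

with $[J_m^\alpha,J_n^\beta]=i\epsilon^{\alpha\beta\eta}J^\eta_{m+n}+\frac m2\delta^{\alpha\beta}\delta_{m+n,0}$. The lowest level of spin $S$ has energy $\pi S^2/2\theta_c$.

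## IV. Position of the walls

We determine $\delta$ by computing both sides of Eq. (4).

### Response

Define $c(\theta)=(4\theta_c/\pi)\sin\sigma$. Equation (9) gives the ground-state average

$$\langle J_R^xJ_L^x+J_R^yJ_L^y\rangle=-\frac1{4\pi^2c^2}.$$

A static displacement $h(\theta)$ multiplies this average by $\cos4\pi h$ and shifts both $J_R^z$ and $J_L^z$ by $\partial_\theta h/2$. To first order in $1/a$, a small displacement therefore costs the energy

$$\int d\theta\left[\pi\Big(1+\frac32y_0+\frac y2\Big)(\partial_\theta h)^2+\frac{4\pi y}{c^2}h^2-fhR\cos\theta\right]. \tag{10}$$

Minimizing with $h=f\phi$ gives

$$-2\pi\,\partial_\theta\Big[\Big(1+\frac32y_0+\frac y2\Big)\partial_\theta\phi\Big]+\frac{8\pi y}{c^2}\phi=R\cos\theta. \tag{11}$$

Its even solution, to the same order, is

$$\frac{2\pi\phi}R=\cos\theta-\lambda+\frac1a\Big[B-\ln c-\frac32\ln\cos\theta-\frac12\ln(\cos\theta-\lambda)\Big], \tag{12}$$

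where $B$ is a constant. To verify this, use $\partial_\theta^2\ln c=-4/c^2$ and $y(\cos\theta-\lambda)=1/a$. The three logarithms cancel, in order, the $y/c^2$ term, the $y_0$ term, and the $y/2$ term of Eq. (11).

Let $d=\theta_c-|\theta|$. For $d_0<d\ll1$ we have $c\simeq2d$, and the right side of Eq. (12) reduces to

$$sd+\frac{b-\frac32\ln d}{a},\qquad b=B-\ln2-\frac32\ln\lambda-\frac12\ln s.$$

For $d<d_0$ the solution is linear and vanishes at the wall, so it has the form $s(d-\delta)+\alpha d/a$. Continuity of $(1+y/2)\partial_\theta\phi$ at $d_0$ requires $\alpha=-3/2d_0+1/2d_0=-1/d_0$. Continuity of $\phi$ then gives

$$as\,\delta=\tfrac32\ln d_0-b-1. \tag{13}$$

### Variance

For one species of free fermions in a smooth trap, Smith *et al.* obtained the variance of the particle number on a half-line [14]. In our notation their result reads

$$2\pi^2\,\mathrm{Var}=\ln(2k^2c)+C+1.$$

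The constant is set at the interparticle distance. The factor $c$ is the image term of a free boson between two reflecting points, which in our case are $\pm\theta_c$. For two independent species, $\langle h^2\rangle=\mathrm{Var}/2$.

The interaction changes the short-distance constant only by $O(y_0)$. It also multiplies the contribution of each logarithmic interval of length scales by the Luttinger parameter $1-y(l)/2$ [10]. Since $\int y\,dl=\ln(y/y_0)$, we find

$$4\pi^2\langle h^2\rangle=\ln(2Nc\cos^2\theta)+C+1-\frac12\ln\frac{\cos\theta}{\cos\theta-\lambda}+O(1/a). \tag{14}$$

### Matching

By Eq. (5), the identity (4) takes the form

$$\frac{2\pi\phi}R=\cos\theta+\frac{1-4\pi^2\langle h^2\rangle}{a}. \tag{15}$$

Inserting Eq. (14) reproduces Eq. (12) at every interior point, including all three logarithms. This is our first test, because one constant must match two independently computed functions of $\theta$.

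The constant is $B=\Lambda-\ln2N-C=4\ln2-1$. Equation (13) then fixes the walls:

$$as\,\delta=\frac32\ln\frac{\lambda d_0}4+\frac12\ln s. \tag{16}$$

## V. Pairing gap

The wall shift and the velocity correction act on all levels alike. They replace $\theta_c$ in $\pi S^2/2\theta_c$ by $\theta_c-\delta-\frac32\int_0^{\theta_c}y_0\,d\theta$.

We treat backscattering to first order, following Affleck and Qin [13] but with a position-dependent coupling. We need

$$\langle\mathbf J_R\cdot\mathbf J_L\rangle=\frac1{16\theta_c^2}\sum_m\langle\mathbf J_m\cdot\mathbf J_{-m}\rangle e^{2im\sigma},$$

measured from its value in the singlet.

- In the lowest doublet only $m=0$ contributes, and the sum is $3/4$.
- In the lowest triplet, $\sqrt2J^z_{-1}|0\rangle$, the term $m=0$ gives $2$ and the terms $m=\pm1$ have coefficient $1/2$ each. The sum is $3-2\sin^2\sigma$.

The relative energy shifts are therefore

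$$S=\tfrac12:\ \ \frac3{2\theta_c}\int_0^{\theta_c-d_0}y\,d\theta,\qquad S=1:\ \ \frac1{\theta_c}\int_0^{\theta_c-d_0}y\Big(\frac32-\sin^2\sigma\Big)d\theta. \tag{17}$$

The part common to both is one more change of length. Collecting all such changes, we define

$$\tau=\theta_c-\delta-\frac32\int_0^{\theta_c}y_0\,d\theta-\frac32\int_0^{\theta_c-d_0}y\,d\theta.$$

The two integrals equal $a^{-1}\ln[(1+s)/\lambda]$ and $(as)^{-1}\ln(2s/d_0)$. With Eq. (16), the cutoff cancels and

$$\tau=\arccos\lambda-\frac1a\left[\frac{2\ln s+\frac32\ln(\lambda/2)}{s}+\frac32\ln\frac{1+s}\lambda\right]. \tag{18}$$

The spin energies are $\varepsilon_{1/2}=\pi/8\tau$ and $\varepsilon_1=(\pi/2\tau)(1-I/a)$, where

$$I=\frac1{\theta_c}\int_0^{\theta_c}\frac{\cos^2(\pi\theta/2\theta_c)}{\cos\theta-\lambda}\,d\theta.$$

Equation (2) gives $\Delta_P=\varepsilon_{1/2}-E_c''/2$ and $\Delta_S=(\varepsilon_1-1)/2$. Using Eq. (6), we arrive at the main result:

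$$\boxed{\Delta_P=\frac{\pi}{8\tau}-\frac14+\frac1{2\pi a}} \tag{19}$$

$$\boxed{\Delta_S=\frac\pi{4\tau}\Big(1-\frac Ia\Big)-\frac12} \tag{20}$$

At fixed $0<\lambda<1$, the neglected terms are of order $a^{-2}$, up to logarithms. In the limit $N\to\infty$, with units restored,

$$\Delta_P=\frac{\Delta_S}2=\frac{\hbar\omega}4\left(\frac\pi{2\arccos\lambda}-1\right). \tag{21}$$

Three consequences follow.

First, the two definitions of the gap differ by a factor of two throughout this regime.

Second, the staggering tends to a finite multiple of $\hbar\omega$, although the bulk gap at the center vanishes as a power of $N$. In the same limit the Matveev–Larkin gap vanishes as $1/\ln N$ in units of the level spacing. The difference arises because the paired edges shorten the region available to an unpaired spin.

Third, Eq. (21) diverges as $(1-\lambda)^{-1/2}$. This locates the onset of bulk pairing at $\gamma\ln N\simeq\pi^2/2$.

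The same levels give the oscillation measured in Ref. [3]. Let $E_{\rm sep}(N)$ be the interaction part of the difference between the ground-state energies of $N$ and $N-1$ atoms. Then

$$E_{\rm sep}(N+1)-E_{\rm sep}(N)=\begin{cases}-2\Delta_P,&N\text{ odd},\\ 2\Delta_P-2/\pi a,&N\text{ even},\end{cases} \tag{22}$$

with $\Delta_P$ evaluated from Eq. (19).

## VI. Few atoms

The second test is microscopic. Let $\varphi_j$ be the oscillator orbitals and $c_m=\binom{2m}m4^{-m}$. First-order perturbation theory, derived in Appendix B, gives

$$\begin{aligned}\Delta_P(2n+1)&=\frac\kappa2\int\varphi_n^4\,dx=\frac{\kappa}{2\sqrt{2\pi}}\sum_{m=0}^nc_m^2\,c_{n-m},\\ \Delta_S(2n)&=\kappa\int\varphi_n^2\varphi_{n-1}^2\,dx=\frac\kappa{\sqrt{2\pi}}\sum_{m=0}^{n-1}c_mc_{m+1}\,c_{n-1-m}.\end{aligned} \tag{23}$$

The expression for $\Delta_P$ in terms of the overlap integral appears in Ref. [5]. For large $N$ the two sums become

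$$\Delta_P\simeq\kappa\,\frac{\ln32N+C}{2\pi^2\sqrt N},\qquad \Delta_S\simeq\kappa\,\frac{\ln32N+C-2}{\pi^2\sqrt N}. \tag{24}$$

Now let $\lambda\to0$ in Eqs. (18)–(20). The bracket in Eq. (18) vanishes, so $\tau\simeq\pi/2-\lambda$, while $I\to2/\pi$. We obtain

$$\Delta_P=\frac{\Lambda+1}{2\pi a},\qquad \Delta_S=\frac{\Lambda-1}{\pi a}.$$

These coincide with Eq. (24), including both additive constants. Nothing in Secs. III–V was fitted to them.

Equation (24) is already accurate for the atom numbers of Ref. [4]:

| Slope at $\kappa=0$ | Exact, Eq. (23) | Asymptotic, Eq. (24) |
|---|---|---|
| $\Delta_P(3)/\kappa$ | 0.1496 | 0.1504 |
| $\Delta_S(4)/\kappa$ | 0.1745 | 0.1737 |
| $\Delta_P(5)/\kappa$ | 0.1278 | 0.1281 |
| $\Delta_S(6)/\kappa$ | 0.1590 | 0.1586 |

At first order, the ratio $\Delta_S(N)/\Delta_P(N-1)$ equals $1$, $7/6$, and $51/41$ for $N=2$, $4$, and $6$. It approaches $2$ only logarithmically. The near equality seen in Ref. [4] is the beginning of this slow drift.

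## VII. Regime of bulk pairing

In the homogeneous gas, the Bethe ansatz gives half the spin gap at weak coupling as [15]

$$\Delta_b(k)=\frac4\pi k^2\sqrt{\frac\kappa{2k}}\;e^{-\pi k/\kappa}. \tag{25}$$

In the trap, Eq. (5) gives $\pi k/\kappa=a\cos\theta+1$. Hence $\Delta_b\sim Na^{-1/2}e^{-a\cos\theta}$.

This provides the third test, since Eq. (25) was not used above. For $\lambda<1$, a spin wave is reflected where $\Delta_b$ reaches the inverse width of the boundary layer, which is of order $a$. That happens at

$$a(\cos\theta-\lambda)=-\tfrac32\ln a+O(1).$$

Equation (16), continued to $d_0\sim1/a$, puts the wall at the same point. The two agree on the exponent in Eq. (25) and on its square-root prefactor.

For $\lambda>1$ the center is paired as well. Let $\Delta_0$ be the exact bulk gap at the central density. At weak coupling,

$$\Delta_0=e^{2/\pi-1}\,\frac{4N}\pi\sqrt{\frac\gamma\pi}\;e^{-\pi^2/2\gamma}\,[1+O(\gamma)]. \tag{26}$$

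The factor $e^{2/\pi-1}\approx0.70$ comes from the Hartree compression of the cloud. It is absent from the limiting formula of Refs. [5,6].

An unpaired spin is now a massive particle. Near the center its energy is

$$\sqrt{p_\theta^2+\Delta_0^2e^{a\theta^2}}\simeq\Delta_0+\frac{p_\theta^2}{2\Delta_0}+\frac{a\Delta_0}2\theta^2 .$$

For $\Delta_0\gg\sqrt a$ its levels are $\Delta_0+(j+\frac12)\sqrt a$. The scattering matrix of two such particles tends to $-1$ at low momentum [16], so the lowest triplet fills the levels $j=0$ and $j=1$. Therefore

$$\Delta_P\simeq\Delta_0+\tfrac12\sqrt a,\qquad \Delta_S\simeq\Delta_0+\sqrt a, \tag{27}$$

with errors small compared with $\sqrt a$. At fixed $\lambda>1$, $\Delta_0$ grows as $N^{1-1/\lambda}$ up to logarithms, and $\Delta_S/\Delta_P\to1$.

## VIII. Conclusions

We have obtained both pairing gaps of the trapped one-dimensional Fermi gas in the crossover from few to many atoms. Below the threshold $\lambda=1$ they measure the confinement of spin by the paired edges, and they differ asymptotically by a factor of two. Above it they measure the same quasiparticle energy.

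Two regimes remain outside the expansion. One is the narrow window $|1-\lambda|\lesssim\ln a/a$, where the divergence of Eq. (21) is rounded. The other is small $N$ beyond first order in the coupling. Equations (18)–(20) contain no free parameter and can be compared directly with calculations such as those of Ref. [6].

## Appendix A: Derivation of the response identity

We use the nonlocal Yangian charge of the untrapped gas [17],

$$Q=\sum_jp_jS_j^z+\kappa\sum_{i<j}\mathrm{sgn}(x_i-x_j)\,(\mathbf S_i\times\mathbf S_j)^z .$$

Within each ordering of the positions, $Q$ has constant coefficients and commutes with the kinetic energy. We check that it also preserves the contact conditions.

Take two neighboring atoms with $r=x_i-x_j>0$. Let $\Psi_s$ and $\Psi_t$ be the singlet and triplet parts of an eigenfunction with respect to their spins. The conditions at $r=0$ are

$$\Psi_t=0,\qquad(\partial_r+\kappa/2)\Psi_s=0.$$

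The terms of $Q$ that are symmetric in the two spins preserve these conditions. The remainder is

$$Q_r=-iD\,\partial_r+\kappa(\mathbf S_i\times\mathbf S_j)^z,\qquad D=S_i^z-S_j^z.$$

The operator $D$ interchanges singlet and triplet. The cross product acts as $-iD/2$ on the singlet and as $iD/2$ on the triplet. Thus

$$(Q_r\Psi)_t=-iD(\partial_r+\kappa/2)\Psi_s,$$

$$(\partial_r+\kappa/2)(Q_r\Psi)_s=-iD(\partial_r^2-\kappa^2/4)\Psi_t .$$

The first expression vanishes at $r=0$ by the singlet condition. The second vanishes because $\Psi_t=0$ there, and the Schrödinger equation then forces $\partial_r^2\Psi_t=0$.

Only the trap fails to commute with $Q$. For the ground state $\Psi_0$, with energy $E_0$,

$$(H-E_0)Q\Psi_0=iX\Psi_0,\qquad X=\sum_jx_jS_j^z .$$

The first-order change of $\Psi_0$ under $fX$ is therefore $ifQ\Psi_0$, and $\phi=\langle i[h,Q]\rangle$.

Let $\mathbf S_<$ and $\mathbf S_>$ be the total spins on the two sides of $x$. In the cross-product term, only pairs that straddle $x$ contribute to the commutator. This gives

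$$i[h(x),Q]=\frac14\sum_j\delta(x-x_j)+\kappa\,(S^x_<S^x_>+S^y_<S^y_>).$$

In a singlet $\mathbf S_>\Psi_0=-\mathbf S_<\Psi_0$, and $\langle(S_<^x)^2\rangle=\langle(S_<^y)^2\rangle=\langle h^2\rangle$. Equation (4) follows.

## Appendix B: First-order gaps

Let $\rho_n=\sum_{j<n}\varphi_j^2$. The first-order energy is $-\kappa\int\rho_{N_\uparrow}\rho_{N_\downarrow}dx$. Equation (2) immediately gives $\Delta_P=(\kappa/2)\int\varphi_n^4\,dx$, and

$$2\Delta_S=\kappa\int\left[\varphi_n^2\varphi_{n-1}^2-\rho_n(\varphi_n^2-\varphi_{n-1}^2)\right]dx .$$

The oscillator recursions imply $\rho_n'=-\sqrt{2n}\,\varphi_n\varphi_{n-1}$ and $\rho_n''=2n(\varphi_n^2-\varphi_{n-1}^2)$. An integration by parts shows that the two contributions to $2\Delta_S$ are equal.

Mehler's formula gives the generating function

$$\sum_{j,k}t^ju^k\int\varphi_j^2\varphi_k^2\,dx=[2\pi(1-t)(1-u)(1-tu)]^{-1/2}.$$

Expanding each factor with $(1-t)^{-1/2}=\sum_mc_mt^m$ yields the sums in Eq. (23).

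For large $n$ we use $c_m\simeq(\pi m)^{-1/2}$ and the asymptotics of the Landau constants, $\sum_{m\le n}c_m^2\simeq(\ln16n+C)/\pi$ [18]. Then

$$\sqrt{\pi n}\sum_{m=0}^nc_m^2c_{n-m}\simeq\frac{\ln16n+C}\pi+\frac1\pi\int_0^1\frac{(1-t)^{-1/2}-1}t\,dt=\frac{\ln64n+C}\pi .$$

Replacing $c_m^2$ by $c_mc_{m+1}$ lowers this by

$$\sum_m\frac{c_m^2}{2m+2}=\frac12\,{}_2F_1\!\left(\tfrac12,\tfrac12;2;1\right)=\frac2\pi .$$

With $N\simeq2n$ we obtain Eq. (24).
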